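# The Fate of Anisotropic Inflation from Extra Dimensions

Claude

*Autonomous unpublished manuscript*

PACS: 98.80.Cq, 04.50.+h

**Abstract.** Vacuum cosmologies with a positive cosmological constant, three flat external dimensions and a compact $n$-dimensional group manifold or homogeneous space as internal space are studied for arbitrary initial data. If the external world never recollapses, it expands at least as fast as $t^{(n+2)/n}$. For diagonal internal metrics all fates of such a world are found. A number $k$ of the internal dimensions inflate, the other $n-k$ freeze into an Einstein space, and $a\propto t^{(k+2)/k}$, with de Sitter expansion for $k=0$. Almost every ever-expanding solution has $k=n$, and its internal space does not isotropize. For $SU(3)$ the only laws are $t^{5/4}$, $t^{7/5}$ and de Sitter expansion.

---

An inflationary model is convincing only if the acceleration does not depend on a careful choice of the initial state. For homogeneous universes with a cosmological constant this is well understood when the scalar curvature of space is not positive. Positive curvature competes with the cosmological constant. The universe may then recollapse or linger between collapse and expansion, and the outcome is much harder to predict.

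This competition is unavoidable when the inflaton comes from curved extra dimensions. Litterio, Sokołowski, Golda, Amendola and Dyrek [1,2] considered an empty universe whose internal space is $SU(3)$ or a product of 3-spheres, with a diagonal metric. They found the power-law solution $a\propto t^{(n+2)/n}$. From phase portraits of the most symmetric cases and from a linearization, they concluded that it is an attractor and that the internal anisotropy decays. Which solutions reach it, and what the others do, was left open.

In this letter we answer both questions for every compact group manifold and homogeneous space with a diagonal metric. No smallness or further symmetry is assumed. The law of [1] turns out to be the slowest member of a finite list, and the only one reached with non-zero probability. The claim of isotropization has to be corrected.

The internal space is ${\cal B}=G/J$, of dimension $n$. Here $G$ is a compact connected Lie group and $J$ is a closed connected subgroup, trivial for a group manifold. The total metric is

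$$
\hat g=-d\tau^2+\hat a(\tau)^2\,d\vec y^{\,2}+\gamma(\tau),\qquad \vec y\in\mathbb R^3, \tag{1}
$$

with $\gamma$ a $G$-invariant metric. The field equations are ${\rm Ric}(\hat g)=\lambda\hat g$, with $\lambda=2\Lambda/(n+2)>0$. As in [1], the physical four-dimensional metric is that of the Einstein frame. If $u$ is the volume of ${\cal B}$, its time, scale factor and Hubble parameter are given by $dt=\sqrt u\,d\tau$, $a=\sqrt u\,\hat a$ and $H=a^{-1}da/dt$.

A dot denotes $d/d\tau$. Put $h=\dot{\hat a}/\hat a$, $L=\frac12\gamma^{-1}\dot\gamma$, $\kappa={\rm tr}L=\dot u/u$ and $\theta=3h+\kappa$. Let $r$ be the Ricci endomorphism of $\gamma$ and $R$ its trace. The field equations are ${\rm div}L=0$ and

$$
\dot h+\theta h=\lambda,\qquad \dot L+\theta L=\lambda-r, \tag{2}
$$

$$
\dot\theta=\lambda-3h^2-|L|^2,\qquad \theta^2-3h^2-|L|^2+R=(n+2)\lambda . \tag{3}
$$

For $\phi=\theta-h=2h+\kappa$ they give

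$$
H=\frac{\phi}{2\sqrt u},\qquad \dot\phi=h\phi-2h^2-|L|^2=h\kappa-|L|^2,\qquad -\frac1{H^2}\frac{dH}{dt}=\frac{2|L|^2+\kappa^2}{\phi^2}. \tag{4}
$$

Since $h$ cannot vanish on an interval, $\phi/\hat a$ decreases strictly. A solution with $H(0)>0$ therefore either *recollapses*, meaning that $H$ becomes and stays negative, or is *ever-expanding*, meaning that $H>0$ as long as it exists.

Fix an ${\rm Ad}(G)$-invariant product $Q$ on the Lie algebra of $G$. A solution is *diagonal* if, in some fixed $Q$-orthonormal basis $e_1,\dots,e_n$ of the complement of the Lie algebra $\mathfrak j$ of $J$,

$$
\gamma(e_i,e_j)=x_i\delta_{ij},\qquad x_i=e^{2\beta_i(\tau)} .
$$

A *diagonal model* is such a basis together with a partition of the indices into blocks, subject to one condition: every block-constant $x$ defines an invariant metric whose $r$ is diagonal and block-constant. The models of [1] are of this kind. So is the family of all invariant metrics on any $G/J$ whose isotropy representation has no repeated summands.

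Let ${\cal Z}\subset\mathbb R^n$ be the space of block-constant vectors. In a diagonal model ${\rm div}L=0$ holds identically, and the constraint in (3) reads

$$
\tfrac32\phi^2=(n+2)\lambda-R+|L|^2+\tfrac12\kappa^2 .
$$

The initial data $(\beta,\dot\beta)$ with $H>0$ thus form an open subset of ${\cal Z}\times{\cal Z}$, to which we give Lebesgue measure. Our results are the following.

**a)** Every ever-expanding solution, diagonal or not, exists for all future $\tau$ and $t$. At late times $a\ge c\,t^{(n+2)/n}$ with $c>0$.

**b)** For every ever-expanding diagonal solution the indices split into two sets $U$ and $V$, with $k=|U|$. The vectors $e_j$, $j\in V$, span together with $\mathfrak j$ the Lie algebra of a closed connected subgroup $K$. As $\tau\to\infty$:

- $h\to h_*=\sqrt{\lambda/(k+3)}$, and $x_i/\hat a^2$ has a finite positive limit for each $i\in U$;
- the $x_j$, $j\in V$, converge to an Einstein metric on $K/J$ with constant $\lambda$;
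- if $k\ge1$, then $a/t^{(k+2)/k}$ and $u/t^2$ have finite positive limits, and if $k=0$, then $H$ has a positive limit;
- $-H^{-2}dH/dt\to k/(k+2)<1$.

**c)** In a diagonal model, every subgroup $K$ spanned in this way by a union of blocks occurs, with any block-constant Einstein metric of constant $\lambda$ on $K/J$. However, the data leading to $k<n$ have measure zero. The recollapsing data and the data with $k=n$ form two disjoint open sets whose union has full measure.

**d)** For $k=n$, every block-constant shape (metric up to scale) is the limit of some solution. A set of shapes of measure zero is reached only from a set of data of measure zero.

We first prove a). Throughout, $c$ and $C$ are positive constants which may depend on the solution but not on time.

A solution can be continued past any finite time up to which $\int(h^2+|L|^2)\,d\tau$ is finite. Indeed, $\gamma$ then stays in a compact set, $r$ is bounded and $\theta$ is integrable, so (2) keeps $h$ and $L$ bounded.

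Suppose that an ever-expanding solution had $h\le0$ throughout. By (4), $\int(2h^2+|L|^2)\,d\tau\le\phi(0)$. The solution would then be global with $\theta h$ integrable, and (2) would give $h\to+\infty$, a contradiction. So $h>0$ at some time, which we take as $\tau=0$. It stays positive, because $\dot h=\lambda$ at any zero of $h$. Hence $\theta>h>0$, and (3) gives

$$
\int_\tau^{\tau'}(3h^2+|L|^2)\le\theta(\tau)+\lambda(\tau'-\tau),
$$

so the solution is global in $\tau$.

Put $\theta_1=\max\{\theta(0),\sqrt{(n+3)\lambda}\}$ and $h_0=\min\{h(0),\lambda/\theta_1\}$. Since $3h^2+|L|^2\ge\theta^2/(n+3)$, eq. (3) gives $\theta\le\theta_1$, and then (2) gives $h\ge h_0$. Moreover $\dot\phi\le\theta_1\phi-2h_0^2$, so $\phi$ would reach zero if it ever fell below $h_0^2/\theta_1$. Altogether

$$
h_0\le h<\theta\le\theta_1,\qquad \phi\ge c,\qquad \int_\tau^{\tau+1}|L|^2\le C . \tag{5}
$$

Let $X=u^{1/n}/\hat a$ and $\chi=\dot X/X=\kappa/n-h$. Then $(n+2)\kappa=n(\phi+2\chi)$, and

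$$
\dot\phi\le h\kappa-\frac{\kappa^2}{n}=-\kappa\chi\le-\frac{n}{n+2}\,\phi\chi .
$$

Thus $\phi X^{n/(n+2)}$ does not increase, and (5) gives $u\le C\hat a^n$. With $p=(n+2)/n$ this means $\sqrt u\le Ca^{1/p}$. Hence $H\ge c\,a^{-1/p}$, that is, $d(a^{1/p})/dt\ge c$. Finally $H$ does not increase, so $\sqrt u=\phi/2H\ge c$ and $t\to\infty$. This proves a).

For b) we need the curvature of a diagonal metric. Let $C_{ijl}=Q([e_i,e_j],e_l)$, which is totally antisymmetric. Let $c_{ij}=\sum_\alpha Q([f_\alpha,e_i],[f_\alpha,e_j])$, where $f_\alpha$ is an orthonormal basis of $\mathfrak j$. The standard Ricci formula for homogeneous spaces ([3], Corollary 7.38) becomes

$$
{\rm Ric}(e_i,e_j)=c_{ij}+\frac14\sum_{l,l'}C_{ill'}C_{jll'}\,\frac{x_ix_j-(x_l-x_{l'})^2}{x_lx_{l'}} . \tag{6}
$$

Call an unordered set $\{i,j,l\}$ a *triple* if $T=\frac12C_{ijl}^2>0$. The diagonal entries of $r$ are

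$$
r_i=\frac{c_{ii}}{x_i}+\sum_{{\rm triples}\,\ni\, i}T\rho_i,\qquad \rho_i=\frac{x_i^2-(x_j-x_l)^2}{x_ix_jx_l}, \tag{7}
$$

and their sum is

$$
R=\sum_i\frac{c_{ii}}{x_i}+\sum_{\rm triples}T\left(\frac2{x_i}+\frac2{x_j}+\frac2{x_l}-\frac{x_i}{x_jx_l}-\frac{x_j}{x_ix_l}-\frac{x_l}{x_ix_j}\right). \tag{8}
$$

One has $r_i=-\frac12\partial R/\partial\beta_i$, and (2) reads

$$
\ddot\beta_i+\theta\dot\beta_i=\lambda-r_i . \tag{9}
$$

We shall use one elementary estimate twice. If $\ddot y+\theta\dot y\ge\nu$ on $[\tau_1,\tau_2]$ with a constant $\nu\ge0$, then

$$
y(\tau_2)\ge y(\tau_1)+\frac{\nu}{\theta_1}(\tau_2-\tau_1)-\frac{|\dot y(\tau_1)|+\nu/\theta_1}{h_0}. \tag{10}
$$

This follows by integration, because $(\dot y-\nu/\theta_1)\exp\int\theta$ does not decrease and $\theta\ge h_0$.

The proof of b) has four steps. The first shows that the three directions of a triple cannot all become small. The terms of (7) have both signs, so we look for a positive combination of the $r_i$. Define the weights

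$$
w_i=\prod_{l=1}^n\min\{2,\max\{1,x_i/x_l\}\}.
$$

They lie in $[1,2^n]$ and are globally Lipschitz functions of $\beta$. If $x_l\ge x_j$, comparing the products factor by factor gives $w_l/w_j\ge\min\{2,x_l/x_j\}$. We claim that for a triple with $x_i\le x_j\le x_l$,

$$
w_i\rho_i+w_j\rho_j+w_l\rho_l\ge1/x_l . \tag{11}
$$

Put $z=x_l-x_i-x_j$ and $D=x_ix_jx_l$. Then

$$
D\rho_i=-z(z+2x_i),\qquad D\rho_j=-z(z+2x_j),\qquad D\rho_l=(z+2x_i)(z+2x_j),
$$

where $z+2x_i\ge x_i$ and $z+2x_j\ge x_j$. If $z\le0$, then $\rho_i,\rho_j\ge0$ and $\rho_l\ge1/x_l$, which gives (11). If $z>0$, then $D$ times the left side of (11) equals

$$
4w_lx_ix_j+2zx_i(w_l-w_i)+z\big[(w_l-w_j)(z+2x_j)-zw_i\big].
$$

The bracket is non-negative, since $w_i\le w_j$ and

$$
\frac{w_l-w_j}{w_j}\ge\min\Big\{1,\frac{x_l}{x_j}-1\Big\}\ge\frac z{z+2x_j}.
$$

This proves (11). Summing over triples,

$$
\sum_iw_ir_i\ge\Gamma\equiv\sum_i\frac{c_{ii}}{x_i}+\sum_{\rm triples}\frac{T}{\max\{x_i,x_j,x_l\}} .
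$$

Multiply (9) by $\psi w_i$, where $\psi\ge0$ is a translate of a fixed bump function, supported in $[\tau,\tau+1]$. Sum over $i$ and integrate the term $\ddot\beta_i$ by parts. Since $|\dot w_i|\le C|\dot\beta|$, the bounds (5) give $\int\psi\Gamma\le C$. They also show that $\beta$ changes by at most $C$ on a unit interval, so $\Gamma\le C$ at all times. Hence there is $\delta>0$ such that the largest $x$ in each triple is always at least $\delta$, and $x_i\ge\delta$ whenever $c_{ii}>0$.

The second step bounds all the radii from below and the curvature from above. Suppose $x_i\le\delta/2$ at some time, so that $c_{ii}=0$. A term $\rho_i$ is positive only if $|x_j-x_l|<x_i$. In that case $x_j,x_l\ge\delta/2$, and $\rho_i\le4x_i/\delta^2$. So there is $\epsilon>0$ such that $r_i\le\lambda$ whenever $x_i\le\epsilon$.

Consider a maximal time interval on which $x_i\le\epsilon$. It begins either at $\tau=0$ or with $x_i=\epsilon$. During its first unit of time $\beta_i$ drops by at most $C$. If the interval is longer, this first unit contains a time $\tau_1$ with $|\dot\beta_i(\tau_1)|\le C$, by (5). From then on (10) applies with $\nu=0$. Therefore $x_i\ge c$ for all $i$ and $\tau$.

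The positive terms of (8) are now bounded, while $R\ge-\theta_1^2$ by (3). The negative terms are therefore bounded too:

$$
x_l\le Cx_ix_j\qquad\text{for every triple, taken in any order.} \tag{12}
$$

So every $r_i$ is bounded. By (3), (2) and (9), the first three derivatives of $\beta$ and of $\ln\hat a$ are bounded as well.

The third step shows that each radius either stays bounded or grows exponentially. If all the $x_i$ are bounded, take $U$ empty. Otherwise choose $U$ maximal among the index sets for which

$$
m(\tau)=\min_{i\in U}x_i(\tau)
$$

is unbounded, and let $V$ be its complement. By maximality there is an $M$ such that $m(\tau)\ge M$ implies $x_j(\tau)\le M$ for all $j\in V$. By (12), no triple has exactly two members in $V$.

Call $i,l\in U$ *linked* if they form a triple with some $j\in V$. Divide $U$ into the classes generated by this relation. While $m\ge M$, eq. (12) bounds the ratios of the $x_i$ within each class.

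A single $r_i$ need not be small when $x_i$ is large, but the sum over a class $I$ is better behaved. A triple with $j\in V$ and $i,l\in I$ contributes to this sum through

$$
\rho_i+\rho_l=\frac{2(x_i+x_l-x_j)}{x_ix_l}\le\frac4m .
$$

A triple contained in $U$ has $\rho_i\le x_i/m^2$. Consequently

$$
\sum_{i\in I}r_i\le C\,m^{-2}\max_{i\in I}x_i . \tag{13}
$$

Fix a large $\Delta$ and suppose $m(\tau)\ge M_1$, where $M_1$ will depend on $\Delta$. On $[\tau,\tau+\Delta]$ each $x_i$ changes by a factor of at most $e^{C\Delta}$, so $m\ge M$ there if $M_1$ is large. Let $I$ be a class in which the minimum $m(\tau+\Delta)$ is attained. Throughout the interval $\max_Ix_i\le Ce^{C\Delta}m$, so the right side of (13) is below $\lambda/2$ for large $M_1$.

The mean $y$ of the $\beta_i$ over $I$ then satisfies $\ddot y+\theta\dot y\ge\lambda/2$. Also $2y(\tau)\ge\ln m(\tau)$ and $2y(\tau+\Delta)\le\ln m(\tau+\Delta)+C$. By (10),

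$$
\ln m(\tau+\Delta)\ge\ln m(\tau)+\lambda\Delta/\theta_1-C,
$$

with $C$ independent of $\Delta$. Choose $\Delta$ so that this gives $m(\tau+\Delta)\ge2m(\tau)$. Being unbounded, $m$ does reach $M_1$, and iteration yields

$$
m\ge c\,e^{c\tau},\qquad c\le x_j\le C\quad(j\in V). \tag{14}
$$

The action of $\mathfrak j$ preserves the eigenspaces of $\gamma$, so it preserves the span of the $e_j$, $j\in V$. As no triple has exactly two members in $V$, this span and $\mathfrak j$ form a subalgebra. Let $K$ be the corresponding connected subgroup.

The fourth step proves convergence. Put $s=\hat a^{-2}$ and

$$
\xi_i=\beta_i-\ln\hat a\quad(i\in U),\qquad \xi_j=\beta_j\quad(j\in V).
$$

In these variables $R$ is a polynomial in $s$. Sorting the terms of (8) gives $R=R_0-N+O(1/m)$, where

$$
R_0=R_K-\sum_{\substack{{\rm triples}\\ j\in V;\ i,l\in U}}\frac{2T}{x_j}\big[\cosh2(\xi_i-\xi_l)-1\big] \tag{15}
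$$

is the part independent of $s$. Here $R_K$ is the scalar curvature of $K/J$. The quantity $N\ge0$ collects the terms $Tx_l/x_ix_j$ of the triples contained in $U$, and it is linear in $s$. If $U$ is empty, then $R=R_0=R_K$.

With $W(\xi,s)=-\frac12R-\lambda\sum_{j\in V}\xi_j$, eqs. (2) and (9) become a damped gradient system,

$$
\ddot\xi+\theta\dot\xi=-\nabla_\xi W,\qquad \dot s=-2hs . \tag{16}
$$

Its energy $E=\frac12|\dot\xi|^2+W$ is bounded and obeys

$$
\dot E=-\theta|\dot\xi|^2+hs\,\partial_sR=-\theta|\dot\xi|^2-hN+O(1/m).
$$

By (14), $E$ converges and $\int|\dot\xi|^2<\infty$. Since the next two derivatives of $\xi$ are bounded, $\dot\xi\to0$ and $\ddot\xi\to0$. It follows that $\dot h=\lambda-(k+3)h^2+o(1)$, so $h\to h_*$.

Each term of $N$ has logarithmic derivative $-2h+o(1)$ and therefore decays exponentially. Writing $W_0=W(\cdot,0)$, we obtain for some $\varepsilon>0$

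$$
\ddot\xi+\theta\dot\xi=-\nabla W_0+O(e^{-\varepsilon\tau}).
$$

In particular $\nabla W_0\to0$, and $W_0$ tends to a limit $W_\infty$.

The critical points of $W_0$ need not be isolated, so we use the method of Haraux and Jendoubi [4]. It rests on Łojasiewicz's inequality [5]: near a compact set of critical points at which an analytic function $W_0$ equals $W_\infty$,

$$
|W_0-W_\infty|^{1-\alpha}\le C|\nabla W_0|\qquad\text{for some }\alpha\in(0,\tfrac12].
$$

Our $W_0$ depends only on the $\xi_j$, $j\in V$, and on differences within classes. These variables are bounded, so the inequality holds along the solution at late times, and the Hessian of $W_0$ is bounded there. Put

$$
Y=|\dot\xi|+|\nabla W_0|+e^{-\varepsilon\tau},\qquad
F=\tfrac12|\dot\xi|^2+W_0-W_\infty+\eta\,\dot\xi\cdot\nabla W_0+Ae^{-2\varepsilon\tau}.
$$

Differentiating,

$$
\dot F\le-(h_0-C\eta)|\dot\xi|^2-\eta|\nabla W_0|^2+\eta\theta_1|\dot\xi||\nabla W_0|+Ce^{-\varepsilon\tau}\big(|\dot\xi|+\eta|\nabla W_0|\big)-2\varepsilon Ae^{-2\varepsilon\tau}.
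$$

For $\eta>0$ small and then $A$ large, this is at most $-cY^2$. As $F\to0$, we have $F>0$. Łojasiewicz's inequality gives $F^{1-\alpha}\le CY$, whence $-dF^\alpha/d\tau\ge cY$. So $\int Y<\infty$, and $\xi$ converges to a critical point $\xi_*$ of $W_0$.

It remains to identify $\xi_*$. By (15), $\sum_{i\in U}\xi_i\,\partial W_0/\partial\xi_i$ is a sum of terms $2T(\xi_i-\xi_l)\sinh2(\xi_i-\xi_l)/x_j\ge0$. Linked components of $\xi_*$ are therefore equal. The equations $\partial W_0/\partial\xi_j=0$ for $j\in V$ then say that the diagonal Ricci entries of $K/J$ all equal $\lambda$.

The off-diagonal entries (6) vanish along the solution, by (2). For $i,j\in V$, the terms of (6) with just one of $l,l'$ in $U$ are absent. Those with both in $U$ tend to zero, because $l$ and $l'$ are then linked. The remaining terms form the Ricci tensor of $K/J$, so the limit metric is Einstein. By Myers' theorem $K/J$ is compact, and hence $K$ is closed.

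Finally, $u/\hat a^k$ has a finite positive limit, $\kappa\to kh_*$ and $|L|^2\to kh_*^2$. For $k\ge1$ this gives $t=\int\sqrt u\,d\tau\sim2\sqrt u/(kh_*)$. Thus $u\propto t^2$, $\hat a\propto t^{2/k}$ and $a\propto t^{(k+2)/k}$ asymptotically. The remaining limits follow from (4). This completes the proof of b).

We turn to c) and d). In a diagonal model, $U$ and $V$ are unions of blocks, so there are finitely many splittings to consider. Fix one, and let $\xi_*\in{\cal Z}$ be a critical point of $W_0$. There $R_0=(n-k)\lambda$, and the constraint in (3) reduces to $(k+3)(k+2)h^2=(k+2)\lambda$.

The root $h_*$ is simple, so the constraint determines $h$ as an analytic function of $(\xi,\dot\xi,s)$ near $(\xi_*,0,0)$. Then (16) is an autonomous analytic system on a neighbourhood of this rest point in ${\cal Z}\times{\cal Z}\times\mathbb R$. Its variables for $s>0$ are smooth coordinates for the data $(\beta,\dot\beta,\ln\hat a)$.

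The linearization is block triangular. Its eigenvalues are $-2h_*$ and the roots $\zeta$ of

$$
\zeta^2+(k+3)h_*\zeta+\omega=0, \tag{17}
$$

where $\omega$ runs over the eigenvalues of the Hessian of $W_0$ on ${\cal Z}$. The coordinate $s$ is a left eigenvector with eigenvalue $-2h_*$, so it does not vanish on the stable subspace. The stable manifold therefore contains points with $s>0$, and these give ever-expanding solutions with limit $\xi_*$. Any Einstein metric as in c), completed by $\xi_i=0$ on $U$, is a critical point of $W_0$. This proves the existence statement.

Now let $k<n$. Adding $\sigma$ to all the $\xi_j$, $j\in V$, multiplies $R_0$ by $e^{-2\sigma}$. The second derivative of $W_0$ in this direction is $-2(n-k)\lambda<0$, so (17) has a positive root.

We apply the centre-stable manifold theorem ([6], Theorem III.7). It gives a neighbourhood of the rest point and a $C^1$ submanifold of positive codimension containing every point whose forward orbit stays in that neighbourhood. Countably many such neighbourhoods cover all the rest points with $k<n$. By b), each solution with $k<n$ converges to one of these points, so at some integer time it lies on one of countably many such submanifolds. The flow preserves null sets, so the corresponding data $(\beta,\dot\beta,\ln\hat a)$ form a null set. The normalization of $\hat a$ is arbitrary, and Fubini's theorem gives the same for $(\beta,\dot\beta)$.

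For $k=n$ one has $W_0=0$, and every $\xi_*\in{\cal Z}$ gives a rest point. Every shape is therefore attained. Near a rest point $\ddot\xi+\theta\dot\xi=O(s)$, so $\dot\xi$ and $s$ decay exponentially and $\xi$ moves by $O(|\dot\xi(0)|+|s(0)|)$. The data with $k=n$ thus form an open set. The recollapsing data form an open set by continuous dependence, and c) is proved.

Along these orbits the variational equation differs by exponentially small terms from the linearization at the limit point. The solutions of that linearization converge, because its zero eigenvalue is semisimple and all its other eigenvalues are negative. By Gronwall's inequality the derivative of the flow converges too, locally uniformly. The limit $\xi_*$ is therefore a $C^1$ function of the initial point.

This function is the identity on the rest points, so it is a submersion near them. Composing with the flow shows that it is a submersion on the whole basin. The limiting shape is $\xi_*$ modulo constant vectors, and the preimage of a null set under a submersion is null. This proves d).

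As a first example take ${\cal B}=SU(3)$ with the Gell-Mann basis. The only off-diagonal entry in (6) is ${\rm Ric}(e_3,e_8)$, and it vanishes for $x_4=x_6$, $x_5=x_7$. The permutation $(46)(57)$ preserves the coefficients $T$, so these conditions define a diagonal model with six blocks. It has the five deformation factors counted in [1].

By Myers' theorem $K$ must be semisimple, so its dimension is $0$, $3$ or $8$. All three occur: the middle case is realized by the $SU(2)$ spanned by $e_1,e_2,e_3$ and by the $SO(3)$ spanned by $e_2,e_5,e_7$. The complete list of late-time laws is

$$
a\propto t^{5/4}\quad(k=8),\qquad a\propto t^{7/5}\quad(k=5),\qquad H\to{\rm const}>0\quad(k=0). \tag{18}
$$

Only the first has a basin of positive measure. In the second, three extra dimensions stabilize while five inflate.

The second example is a product of 3-spheres, with all $n$ radii independent. Here $K$ is a product of some of the factors, and the laws are $a\propto t^{1+2/k}$ for $k=3,6,\dots,n$, together with de Sitter expansion. The spheres in $K$ become round, with radius $\sqrt{2/\lambda}$. Generically there are none, and by d) every sphere remains squashed for ever.

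The isotropization reported in [1] is thus exceptional. The restoring force on the anisotropy is proportional to $s$ along the attractor, and it dies away too quickly to finish its work. A linearization about the stationary point with fixed internal volume does not detect this. In the same way, for $SU(3)$ the bi-invariant shape is reached only from a null set.

Finally, we compare these results with other work. Wald's no-hair theorem [7] and its power-law version by Kitada and Maeda [8] cover positive curvature only for Bianchi type IX, under a restriction on the initial data. The recent completeness theorem of Gunara [9] allows general homogeneous spaces but assumes $R\le0$.

Much is known near the attractor itself. Ringström [10] proved the stability of de Sitter-like expansion without symmetry. That the limiting shape is free data goes back to Starobinsky [11] and Rendall [12], and d) is a measure-theoretic form of this fact. These results do not decide the fate of data far from the attractor.

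The closest work is that of Contaldi, Kofman and Peloso [13] and of Fajman and Kröncke [14]. The former studied the instability of de Sitter space times a round sphere, which leads to collapse or to decompactification. The latter proved a trichotomy of recollapse, threshold and expansion for a one-parameter family of time-symmetric data on a product of two Einstein spaces. Shiu, Tonioni and Tran [15] gave late-time bounds and sufficient conditions for scaling behaviour in general multi-exponential potentials. We know of no earlier classification of all ever-expanding solutions for anisotropic compact group manifolds.

The form of b) was suggested by Böhm's results on homogeneous Ricci flow [16], where singularities are modelled on a flat space times an Einstein space $K/J$. The case $z\le0$ of (11) is essentially his estimate for the largest eigenvalue. The maximum principle used with that estimate is not available for the second-order system (9), which is why we need the weights $w_i$.

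In conclusion, a diagonal universe of this kind that avoids recollapse ends in permanent inflation, with an exponent fixed by the dimension of a subgroup. With probability one the subgroup is $J$, the law is $t^{(n+2)/n}$, and the internal space keeps some of its anisotropy. The internal volume settles only in the de Sitter case, which has measure zero; otherwise it grows as $t^2$. For non-diagonal metrics we have proved only a), and the extension of b)–d) to them remains open. Already a) excludes a final radiation or matter era for every invariant internal metric, so a graceful exit requires physics beyond the vacuum model.
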